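\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[textwidth=16cm,textheight=23cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\E}{\boldsymbol{\mathcal{E}}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Jr}{\mathcal{J}_{\mathrm{red}}}
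\newcommand{\Xad}{\mathcal{X}_{\mathrm{ad}}}
\newcommand{\XR}{\mathcal{X}_R}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of well-posedness and optimality conditions\\ for an anisotropic Stokes--Nernst--Planck--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cavalleri and Plato recently proved global well-posedness, existence of optimal controls and first-order optimality conditions for a three-dimensional anisotropic Stokes--Nernst--Planck--Poisson system, controlled by a bounded Robin datum for the potential. We give a simpler proof of all these results. The only nonlinear estimate is an $L^2$-estimate for the concentrations, which closes by conservation of mass and cubic dissipation of the charge. No entropy inequality and no Moser iteration are needed. A single lemma on a linear system then yields existence, stability, differentiability and the adjoint state, with no approximation of the equations. The argument also shows that the control-to-state operator is of class $C^\infty$ and that the director field need only be continuous.
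\end{abstract}

\section{Introduction}

Liquids in a microfluidic channel flow without turbulence and therefore mix slowly. If the liquid carries ions, it can be stirred from outside by varying the voltage of electrodes in the channel wall. Cavalleri and Plato \cite{CP} formulated the choice of this voltage as an optimal control problem for an anisotropic electrolyte. Their optimality conditions rest on a global well-posedness theorem for voltages that are merely bounded in space and time. The purpose of this note is to prove the whole chain of results, from the existence of a state to the variational inequality, by a simpler route.

\paragraph{The state system.}
Let $\Omega\subset\R^3$ be a bounded domain with boundary $\Gamma$ and outer normal $\bn$, and put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$. The velocity $\bv$, pressure $p$, ion concentrations $c^\pm$ and potential $\psi$ satisfy
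\begin{equation}\label{eq:state}
\begin{aligned}
\kappa\,\partial_t\bv-\Delta\bv+\nabla p+(c^+-c^-)\nabla\psi=0,\qquad \nabla\cdot\bv&=0 &&\text{in }Q,\\
\partial_tc^\pm+\nabla\cdot\big(c^\pm\bv-\E(\nabla c^\pm\pm c^\pm\nabla\psi)\big)&=0&&\text{in }Q,\\
-\nabla\cdot(\E\nabla\psi)&=c^+-c^-&&\text{in }Q,\\
\bv=0,\qquad \E(\nabla c^\pm\pm c^\pm\nabla\psi)\cdot\bn=0,\qquad \E\nabla\psi\cdot\bn+\tau\psi&=\xi&&\text{on }\Sigma,\\
\bv(0)=\bv_0,\qquad c^\pm(0)&=c_0^\pm&&\text{in }\Omega.
\end{aligned}
\end{equation}
Here $\kappa,\tau>0$, and $\E=I+\varepsilon\,\bd\otimes\bd$ with $\varepsilon>0$ and a given director field $\bd$. As in \cite{CP}, the same matrix describes diffusion and permittivity.

\paragraph{Optimal mixing.}
The control $\xi$ is chosen to minimize
\begin{equation}\label{eq:cost}
\J(\xi,\bv,c^\pm)=-\frac{\alpha_{\bv}}2\int_Q|\nabla\times\bv|^2+\sum_\pm\frac{\alpha_\pm}2\int_Q|c^\pm-c_Q^\pm|^2+\frac{\alpha_\xi}2\int_\Sigma|\xi|^2
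\end{equation}
subject to \eqref{eq:state}, over the set $\Xad=\{\xi\in L^\infty(\Sigma):\xi_l\le\xi\le\xi_u\text{ a.e.}\}$. The first term rewards vorticity, and the second penalizes the distance from target concentrations. We write $\XR$ for the open ball of radius $R$ in $L^\infty(\Sigma)$, where $R$ is any number with $\Xad\subset\XR$.

\paragraph{Related literature.}
Electrokinetic flows with a Robin condition for the potential were studied in \cite{BFS,FS}, and in the anisotropic case in \cite{HLP}. The existence proof of \cite{CP} follows the last two papers. It regularizes the system, applies the fixed point theorems of Schaefer and Banach, and removes the regularization. The necessary bounds come from an entropy inequality, for which the potential is split into two parts, followed by an $L^2$-estimate. A Moser--Alikakos iteration gives boundedness. Four further energy estimates treat the difference of two solutions, the linearized system, the Taylor remainder and the adjoint system.

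Apart from \cite{CP}, the closest works are \cite{CIL,Lee}, which concern the isotropic system with smooth, time-independent boundary data. Constantin, Ignatova and Lee \cite{CIL} use the dissipation $\norm{c^+-c^-}_{L^3}^3$ to absorb error terms under Dirichlet conditions. Lee \cite{Lee} proves global regularity under the boundary conditions in \eqref{eq:state}. He bounds the boundary term of the $L^2$-estimate by means of the mass and of $\norm{\psi}_{H^1}$, controls the latter by the entropy, and continues with a Moser iteration. He also treats mixed boundary conditions, where there is no entropy law, by using interior dissipation and an $L^1$-bound against the boundary terms. Our $L^2$-estimate builds on these ideas, and we claim no priority for its mechanism.

The other devices are classical. The truncation method is due to De Giorgi and Stampacchia, and we conclude it with a differential inequality as in \cite[Ch.~2, Lem.~5.1]{LU}. For the method of continuity see \cite[Sec.~17.2]{GT}. Control-to-state operators are differentiated by the implicit function theorem in, for example, \cite{CSS,GMRV}.

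\paragraph{Main results and outline of the paper.}
Theorems~\ref{thm:ex}, \ref{thm:lip}, \ref{thm:min} and \ref{thm:opt} below are the four theorems of \cite{CP}, under slightly weaker assumptions. The proof is simpler in three respects.
\begin{itemize}
\item \emph{No entropy inequality.} We keep the cubic term that \cite{CP} discards in the $L^2$-estimate. Together with the mass, it controls $\norm{\psi}_{H^1}$ at each fixed time. The boundary term is then bounded by the power $59/60$ of the dissipation. The fluid plays no role in this estimate, and the potential is never differentiated in time.
\item \emph{No iteration.} One truncation inequality shows that the concentrations of \emph{every} weak solution are nonnegative and bounded. This also justifies the test functions in the $L^2$-estimate.
\item \emph{No approximation, and one linear estimate instead of four.} Once $\psi$ is eliminated, \eqref{eq:state} is a quadratic equation in a Hilbert space, whose linearization satisfies a G\aa rding inequality. This gives Lipschitz stability, existence by continuation from zero initial data, smooth dependence on the control and, by transposition, the adjoint state.
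\end{itemize}
No result of \cite{CP}, or any other result on Nernst--Planck systems, is used. Beyond textbook functional analysis we need only three linear facts, stated in Section~\ref{sec:prelim}. Two of them are also used in \cite{CP}, and the third replaces its Galerkin arguments. Section~\ref{sec:wp} proves well-posedness, Section~\ref{sec:oc} the existence of optimal controls, Section~\ref{sec:diff} differentiability, and Section~\ref{sec:foc} the optimality conditions.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\Gamma$ is of class $C^2$ and $\bd$ is continuous on $\overline\Omega$. Thus $\E$ is symmetric and bounded, and $\E\ge I$.

\paragraph{Constants.}
Constants $C$ may depend on $\Omega,T,\kappa,\tau,\E$ and on the bound $M$ for the initial data in Assumption~\ref{ass}. Any further dependence is shown by a subscript.

\paragraph{Function spaces.}
We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Omega)$, and abbreviate $H^k=W^{k,2}(\Omega)$ and $L^q(X)=L^q(0,T;X)$. The divergence-free fields in $H^1_0$ form the space $H^1_{0,\sigma}$, whose closure in $L^2$ is $L^2_\sigma$. Velocities and concentrations will belong to
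\begin{align*}
\CV&=W^{1,2}(0,T;L^2_\sigma)\cap L^2(H^1_{0,\sigma}\cap H^2)\hookrightarrow C([0,T];H^1_{0,\sigma})\hookrightarrow L^\infty(L^6),\\
\CC&=W^{1,2}(0,T;(H^1)^*)\cap L^2(H^1)\hookrightarrow C([0,T];L^2).
\end{align*}
Pairs are written $c=(c^+,c^-)$, and likewise $\gamma$ and $r$. For triples $y=(\bv,c)$, $z=(\bw,\gamma)$ and $\zeta=(\bu,r)$ we use the spaces
\[
H=L^2_\sigma\times(L^2)^2,\quad V=H^1_{0,\sigma}\times(H^1)^2,\quad Y_0=H^1_{0,\sigma}\times(L^2)^2,\quad F=\big(L^2_\sigma\times(H^1)^2\big)^*.
\]
We identify $H$ with its dual through the scalar product $\int_\Omega(\kappa\,\bw\cdot\bu+\gamma\cdot r)$. Then $V\subset H\subset F\subset V^*$, and $\langle\partial_tz,\zeta\rangle$ includes the factor $\kappa$. Finally,
\[
\CY=\CV\times\CC^2\ \hookrightarrow\ \CW=W^{1,2}(0,T;V^*)\cap L^2(V)\ \hookrightarrow\ C([0,T];H).
\]

\paragraph{Useful inequalities.}
H\"older's inequality and $H^1\hookrightarrow L^6$ give
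\begin{equation}\label{eq:interp}
\norm f_3\le C\norm f_2^{1/2}\norm f_{H^1}^{1/2},\qquad
\norm f_3\le C\norm f_1^{1/5}\norm f_{H^1}^{4/5},\qquad
\norm f_{6/5}\le\norm f_1^{3/4}\norm f_3^{1/4},
\end{equation}
as well as $L^\infty(L^2)\cap L^2(H^1)\hookrightarrow L^{10/3}(Q)$. Since the trace maps $W^{1,1}(\Omega)$ into $L^1(\Gamma)$, all $f,g\in H^1$ satisfy
\begin{equation}\label{eq:trace}
\int_\Gamma|g|f^2\le C\big(\norm g_{H^1}\norm f_3\norm f_6+\norm g_6\norm f_3\norm{\nabla f}_2\big)\le C\norm g_{H^1}\norm f_3\norm f_{H^1}.
\end{equation}

\paragraph{The electric potential.}
The symmetric form $e(\psi,\varphi)=\int_\Omega\E\nabla\psi\cdot\nabla\varphi+\tau\int_\Gamma\psi\varphi$ is coercive on $H^1$. By the Lax--Milgram lemma, the problem
\begin{equation}\label{eq:Psi}
e(\psi,\varphi)=\int_\Omega(c^+-c^-)\varphi+\int_\Gamma g\varphi\qquad\forall\varphi\in H^1
\end{equation}
defines a linear map $(c,g)\mapsto\psi=\Psi(c,g)$ with
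\begin{equation}\label{eq:Psi2}
\norm{\Psi(c,g)}_{H^1}\le C\big(\norm{c^+-c^-}_{6/5}+\norm g_{L^2(\Gamma)}\big).
\end{equation}
For time-dependent arguments, $\Psi$ is applied at almost every time.

\paragraph{Three linear results.}
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} \emph{Robin problem} \cite[Thms.~1.1 and 2.1, with $p=6$]{ACGG}. On a bounded $C^1$ domain in $\R^3$, for a symmetric, bounded, uniformly elliptic matrix in $\mathrm{VMO}(\R^3)$, the solution operator of the Robin problem is bounded from $L^2\times W^{-1/6,6}(\Gamma)$ to $W^{1,6}$. This applies to $\E$ after extending $\bd$ continuously with compact support. Hence
\begin{equation}\label{eq:Psi6}
\norm{\Psi(c,g)}_{W^{1,6}}\le C\big(\norm c_2+\norm g_{L^6(\Gamma)}\big).
\end{equation}
\item\label{L2} \emph{Stokes system} \cite[Ch.~III, Prop.~1.2]{Temam}. If $\boldsymbol f\in L^2(Q)$ and $\bv(0)\in H^1_{0,\sigma}$, the weak solution $\bv\in L^2(H^1_{0,\sigma})$ of $\kappa\,\partial_t\bv-\Delta\bv+\nabla p=\boldsymbol f$ lies in $\CV$, and $\norm\bv_\CV\le C(\norm{\boldsymbol f}_{L^2(Q)}+\norm{\bv(0)}_{H^1})$.
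\item\label{L3} \emph{Lions' theorem} \cite[Ch.~XVIII, \S3]{DL}. Let $L(t)\colon V\to V^*$ be linear and weakly measurable in $t$, with $\norm{L(t)}\le K$ and $\langle L(t)z,z\rangle\ge\frac12\norm z_V^2-K\norm z_H^2$. For $f\in L^2(V^*)$ and $z_0\in H$, the problem $\partial_tz+Lz=f$, $z(0)=z_0$ has exactly one solution in $\CW$, and $\norm z_\CW\le C_K(\norm f_{L^2(V^*)}+\norm{z_0}_H)$.
\end{enumerate}

\paragraph{Compact notation for the system.}
For $\zeta=(\bu,r)\in V$ set
\begin{align*}
\langle Ay,\zeta\rangle&=\int_\Omega\nabla\bv:\nabla\bu+\sum_\pm\int_\Omega\E\nabla c^\pm\cdot\nabla r^\pm,\\
\langle B(c;\bv,\psi),\zeta\rangle&=\sum_\pm\int_\Omega c^\pm\big[\pm\nabla\psi\cdot(\bu+\E\nabla r^\pm)-\bv\cdot\nabla r^\pm\big].
\end{align*}
The operator $\partial_t+A$ is bounded from $\CY$ to $L^2(F)$. The map $B$ is linear in $c$ and linear in the pair $(\bv,\psi)$. By H\"older's inequality,
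\begin{equation}\label{eq:B}
\norm{B(c;\bv,\psi)}_F\le C\min\Big\{\norm c_3\big(\norm\bv_6+\norm{\nabla\psi}_6\big),\ \norm c_\infty\big(\norm\bv_2+\norm{\nabla\psi}_2\big)\Big\}.
\end{equation}

\paragraph{A bound for drift--diffusion equations.}
The following fact is of a classical type, and we include its proof.

\begin{lem}\label{lem:drift}
Let $\norm\bb_{L^\infty(L^6)}\le K$. Suppose that $\eta\in\CC$ satisfies $0\le\eta(0)\le M$ and
\[
\langle\partial_t\eta,\varphi\rangle+\int_\Omega(\E\nabla\eta-\eta\bb)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in H^1\text{ and a.e. }t.
\]
Then $0\le\eta\le C_K$ a.e.\ in $Q$.
\end{lem}

\begin{proof}
Take $k\ge0$ with $\eta(0)\le k$. Let $w=(\eta-k)_+$, let $\chi$ be the indicator function of $\{\eta>k\}\subset Q$, and put $\mu(k)=\int_Q\chi$ and $m(k)=\int_Qw$. Testing with $w$, and using the first inequality in \eqref{eq:interp} and Young's inequality, we get
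\[
\frac12\ddt\norm w_2^2+\norm{\nabla w}_2^2\le K\norm{w+k\chi}_3\norm{\nabla w}_2\le\frac12\norm{\nabla w}_2^2+C_K\big(\norm w_2^2+k^2\norm\chi_3^2\big).
\]
Now $w(0)=0$ and $\int_0^T\norm\chi_3^2\le T^{1/3}\mu(k)^{2/3}$. By Gronwall's lemma, the norm of $w$ in $L^\infty(L^2)\cap L^2(H^1)$ is at most $C_Kk\mu(k)^{1/3}$. Hence, for some $N=N_K>0$,
\begin{equation}\label{eq:level}
m(k)\le\norm w_{L^{10/3}(Q)}\,\mu(k)^{7/10}\le Nk\,\mu(k)^{31/30}.
\end{equation}
So far we have used only $\eta(0)\le k$. We may therefore apply \eqref{eq:level} to $-\eta$ with $k=0$, which gives $\eta\ge0$.

The function $m(k)=\int_k^\infty\mu$ is Lipschitz and nonincreasing, with $m'=-\mu$ a.e. For $k>M$, and as long as $m(k)>0$, inequality \eqref{eq:level} reads $(m^{1/31})'\le-N^{-30/31}(k^{1/31})'$. Integration from $M$ shows that $m(k)>0$ forces
\[
k^{1/31}\le M^{1/31}+N^{30/31}m(M)^{1/31}.
\]
Since $m(M)\le NM|Q|^{31/30}$ by \eqref{eq:level}, it follows that $m(k)=0$ for some $k\le C_K$.
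\end{proof}

\section{Well-posedness of the state system}\label{sec:wp}

The following hypotheses are in force from now on. They are implied by those of \cite{CP}, where $\bd$ is Lipschitz.

\begin{ass}\label{ass}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\Omega\subset\R^3$ is a bounded $C^2$ domain, $\bd\in C(\overline\Omega;\R^3)$, and $T,\kappa,\tau,\varepsilon>0$.
\item\label{A2} The initial datum $y_0=(\bv_0,c_0)\in Y_0$ satisfies $0\le c_0^\pm\le M$ and $\norm{\bv_0}_{H^1}\le M$.
\item $\alpha_{\bv},\alpha_\pm,\alpha_\xi\ge0$, $c_Q^\pm\in L^2(Q)$, and $\xi_l,\xi_u\in L^\infty(\Sigma)$ with $\xi_l\le\xi_u$.
\end{enumerate}
\end{ass}

\begin{definition}[Weak solution]\label{def:weak}
A weak solution of \eqref{eq:state} consists of $y=(\bv,c)\in\CY$ and $\psi\in L^\infty(W^{1,6})$ such that, for a.e.\ $t$,
\begin{equation}\label{eq:weak}
\partial_ty+Ay+B(c;\bv,\psi)=0\ \text{ in }V^*,\qquad\psi=\Psi(c,\xi),\qquad y(0)=y_0.
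\end{equation}
\end{definition}

Written in components, this is the definition of \cite{CP}. It requires neither a sign nor a pointwise bound for $c^\pm$. For $y\in\CY$ and $\xi\in L^\infty(\Sigma)$, the regularity of $\psi$ is automatic by \eqref{eq:Psi6}.

\begin{thm}[Existence]\label{thm:ex}
For each $\xi\in\XR$ there is a weak solution on $(0,T)$. Every weak solution satisfies
\begin{equation}\label{eq:apriori}
\norm y_\CY+\norm\psi_{L^\infty(W^{1,6})}\le C_R,\qquad0\le c^\pm\le C_R\ \text{ a.e.\ in }Q.
\end{equation}
\end{thm}

\begin{thm}[Lipschitz dependence and uniqueness]\label{thm:lip}
For $i=1,2$, let $(y_i,\psi_i)$ be a weak solution with control $\xi_i\in\XR$ and initial datum $y_{0,i}$ as in \ref{A2}. Then
\begin{align*}
\norm{y_1-y_2}_{L^\infty(H)\cap L^2(V)}+\norm{\psi_1-\psi_2}_{L^2(H^1)}&\le C_R\big(\norm{y_{0,1}-y_{0,2}}_H+\norm{\xi_1-\xi_2}_{L^2(\Sigma)}\big),\\
\norm{\psi_1-\psi_2}_{L^\infty(W^{1,6})}&\le C_R\big(\norm{y_{0,1}-y_{0,2}}_H+\norm{\xi_1-\xi_2}_{L^\infty(\Sigma)}\big).
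\end{align*}
In particular, weak solutions are unique.
\end{thm}

\subsection{Existence of weak solutions (proof of Theorem~\ref{thm:ex})}

We first prove \eqref{eq:apriori} for an arbitrary weak solution. We then study a linear system, and finally combine the two results to construct a solution.

\subsubsection{A priori estimates}

\paragraph{Step 1: Sign, boundedness and mass.}
Each $c^\pm$ solves the equation of Lemma~\ref{lem:drift} with the drift $\bb^\pm=\bv\mp\E\nabla\psi\in L^\infty(L^6)$. Hence $c^\pm$ is nonnegative and bounded, by a constant that for now depends on the solution. Testing with $1$ gives
\begin{equation}\label{eq:mass}
\norm{c^\pm(t)}_1=\norm{c_0^\pm}_1\le M|\Omega|.
\end{equation}

\paragraph{Step 2: The $L^2$-estimate.}
Put $\rho=c^+-c^-$ and $q=(c^+)^2-(c^-)^2$. By Step~1, $(c^\pm)^2\in H^1$ for a.e.\ $t$, and
\[
\rho q=\rho^2(c^++c^-)\ge|\rho|^3.
\]
Test \eqref{eq:weak} with $(0,2c)$. The convective terms $\int_\Omega\bv\cdot\nabla(c^\pm)^2$ vanish. Using \eqref{eq:Psi} with $\varphi=q$, we find
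\[
\ddt\norm c_2^2+2\norm{\nabla c}_2^2\le-\int_\Omega\E\nabla\psi\cdot\nabla q=-\int_\Omega\rho q+\int_\Gamma(\tau\psi-\xi)q.
\]
Let $D=1+\norm{\nabla c}_2^2+\norm\rho_3^3$. Applying \eqref{eq:trace} with $g=R+\tau|\psi|$ and $f=c^\pm$ yields
\begin{equation}\label{eq:key}
\ddt\norm c_2^2+D\le1+C_R\big(1+\norm\psi_{H^1}\big)\norm c_3\norm c_{H^1}.
\end{equation}
Because of \eqref{eq:mass}, each factor on the right is bounded by a power of $D$. Indeed, Poincar\'e's inequality, \eqref{eq:interp} and \eqref{eq:Psi2} give
\[
\norm c_{H^1}\le CD^{1/2},\qquad\norm c_3\le C\norm c_{H^1}^{4/5}\le CD^{2/5},\qquad1+\norm\psi_{H^1}\le C_R\big(1+\norm\rho_3^{1/4}\big)\le C_RD^{1/12}.
\]
Since $\frac12+\frac25+\frac1{12}=\frac{59}{60}<1$, Young's inequality turns \eqref{eq:key} into
\begin{equation}\label{eq:closed}
\ddt\norm c_2^2+\frac12D\le C_R.
\end{equation}
Integration in time gives $\norm c_{L^\infty(L^2)\cap L^2(H^1)}\le C_R$.

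\paragraph{Step 3: The remaining bounds.}
By Step~2 and \eqref{eq:Psi6}, $\norm\psi_{L^\infty(W^{1,6})}\le C_R$. Therefore
\[
\norm{\rho\nabla\psi}_{L^2(Q)}\le\norm\rho_{L^2(L^3)}\norm{\nabla\psi}_{L^\infty(L^6)}\le C_R,
\]
and \ref{L2} gives $\norm\bv_\CV\le C_R$. We now know that $\norm{\bb^\pm}_{L^\infty(L^6)}\le C_R$, so Lemma~\ref{lem:drift} gives $c^\pm\le C_R$. Finally, the fluxes $\E\nabla c^\pm-c^\pm\bb^\pm$ are bounded by $C_R$ in $L^2(Q)$, which bounds $\partial_tc^\pm$ in $L^2((H^1)^*)$. This proves \eqref{eq:apriori}.

\subsubsection{A linear system}

Given coefficients $(\bv,c,\psi)$, which need not solve any equation, we look for $z=(\bw,\gamma)$ and $\Upsilon$ with
\begin{equation}\label{eq:lin}
\partial_tz+Az+B(\gamma;\bv,\psi)+B(c;\bw,\Upsilon)=f,\qquad\Upsilon=\Psi(\gamma,h),\qquad z(0)=z_0.
\end{equation}
In terms of the operator $P(t)z=B(\gamma;\bv(t),\psi(t))+B(c(t);\bw,\Psi(\gamma,0))$, the evolution equation is
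\begin{equation}\label{eq:linP}
\partial_tz+(A+P)z=f-B(c;0,\Psi(0,h)).
\end{equation}

\begin{lem}\label{lem:lin}
Let $\norm\bv_{L^\infty(L^6)}+\norm c_{L^\infty(Q)}+\norm\psi_{L^\infty(W^{1,6})}\le K$. Then $A+P$ satisfies the hypotheses of \textup{\ref{L3}} with a constant $C_K$. For $f\in L^2(F)$, $h\in L^2(\Sigma)$ and $z_0\in Y_0$, problem \eqref{eq:lin} has exactly one solution $z\in\CY$, and
\begin{align}
\norm z_\CW+\norm\Upsilon_{L^2(H^1)}&\le C_K\big(\norm f_{L^2(F)}+\norm h_{L^2(\Sigma)}+\norm{z_0}_H\big),\label{eq:linW}\\
\norm z_\CY&\le C_K\big(\norm f_{L^2(F)}+\norm h_{L^2(\Sigma)}+\norm{z_0}_{Y_0}\big).\label{eq:linY}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:B}, \eqref{eq:Psi2} and \eqref{eq:interp},
\[
\norm{P(t)z}_F\le CK\norm z_3\le CK\norm z_H^{1/2}\norm z_V^{1/2}.
\]
Thus $A+P(t)$ is uniformly bounded from $V$ to $V^*$, and
\[
\langle(A+P(t))z,z\rangle\ge\norm{\nabla z}_2^2-CK\norm z_H^{1/2}\norm z_V^{3/2}\ge\tfrac12\norm z_V^2-C_K\norm z_H^2.
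\]
Weak measurability follows from Fubini's theorem. By \eqref{eq:B} and \eqref{eq:Psi2}, the last term of \eqref{eq:linP} has norm at most $CK\norm h_{L^2(\Sigma)}$ in $L^2(F)$. So \ref{L3} gives a unique solution $z\in\CW$, and with \eqref{eq:Psi2} we obtain \eqref{eq:linW}.

Consequently $\partial_tz+Az$ is bounded in $L^2(F)$ by the right-hand side of \eqref{eq:linW}. In particular, $\bw$ solves a Stokes system with force in $L^2(Q)$, and \ref{L2} gives $z\in\CY$ and \eqref{eq:linY}.
\end{proof}

\begin{remark}\label{rem:diff}
Let $(y_i,\psi_i)$ be two weak solutions as in Theorem~\ref{thm:lip}, and put $z=y_1-y_2$ and $\Upsilon=\psi_1-\psi_2$. By bilinearity,
\[
B(c_1;\bv_1,\psi_1)-B(c_2;\bv_2,\psi_2)=B(\gamma;\bv_2,\psi_2)+B(c_1;\bw,\Upsilon).
\]
Hence $(z,\Upsilon)$ solves \eqref{eq:lin} with coefficients $(\bv_2,c_1,\psi_2)$ and data $f=0$, $h=\xi_1-\xi_2$, $z_0=y_{0,1}-y_{0,2}$. By \eqref{eq:apriori}, Lemma~\ref{lem:lin} applies with $K=C_R$.
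\end{remark}

\subsubsection{Continuation from zero initial data}

Define $G\colon\CY\times L^\infty(\Sigma)\to L^2(F)\times Y_0$ by
\[
G(y,\xi)=\big(\partial_ty+Ay+B(c;\bv,\Psi(c,\xi)),\ y(0)\big),
\]
so that \eqref{eq:weak} is the equation $G(y,\xi)=(0,y_0)$. The functions $c\in L^2(L^3)$, $\bv\in L^\infty(L^6)$ and $\Psi(c,\xi)\in L^\infty(W^{1,6})$ depend linearly and boundedly on $(y,\xi)$. By \eqref{eq:B}, $G$ is a continuous polynomial of degree two, and hence of class $C^\infty$.

The equation $DG(y,\xi)[z,h]=(f,z_0)$ is exactly \eqref{eq:lin}, with $\psi=\Psi(c,\xi)$. Thus \eqref{eq:apriori} and Lemma~\ref{lem:lin} show that
\begin{equation}\label{eq:iso}
D_yG(y,\xi)\colon\CY\to L^2(F)\times Y_0\quad\text{is an isomorphism at every weak solution.}
\end{equation}

Fix $\xi\in\XR$. The data $\theta y_0$ with $0\le\theta\le1$ all satisfy \ref{A2} with the same $M$. Let $\Theta$ be the set of $\theta\in[0,1]$ for which $G(y,\xi)=(0,\theta y_0)$ has a solution $y^\theta\in\CY$.
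\begin{itemize}
\item We have $0\in\Theta$, since $G(0,\xi)=(0,0)$.
\item The set $\Theta$ is open in $[0,1]$, by \eqref{eq:iso} and the inverse function theorem.
\item The set $\Theta$ is closed. Indeed, Remark~\ref{rem:diff} and \eqref{eq:linY} give $\norm{y^\theta-y^{\theta'}}_\CY\le C_R|\theta-\theta'|$ on $\Theta$. If $\theta_n\in\Theta$ and $\theta_n\to\theta$, then $y^{\theta_n}$ converges in $\CY$, and its limit is a solution for $\theta$ because $G$ is continuous.
\end{itemize}
Hence $1\in\Theta$, which completes the proof of Theorem~\ref{thm:ex}.\qed

\subsection{Continuous dependence and uniqueness (proof of Theorem~\ref{thm:lip})}

By Remark~\ref{rem:diff}, the first inequality follows from \eqref{eq:linW}. The second follows from the first and from \eqref{eq:Psi6}, because $\psi_1-\psi_2=\Psi(c_1-c_2,\xi_1-\xi_2)$.\qed

\section{The optimal control problem}\label{sec:oc}

Since $R$ can be arbitrarily large, Theorems~\ref{thm:ex} and \ref{thm:lip} define the control-to-state operator
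\[
\Sol\colon L^\infty(\Sigma)\to\CY\times L^\infty(W^{1,6}),\qquad\xi\mapsto(y,\psi).
\]
Let $\Jr(\xi)$ be the value of \eqref{eq:cost} at $\xi$ and its state. A minimizer of $\Jr$ over $\Xad$ is called an optimal control. As in \cite{CP}, one is found by the direct method.

\begin{thm}[Existence of an optimal control]\label{thm:min}
The functional $\Jr$ attains its minimum on $\Xad$.
\end{thm}

\begin{proof}
Take a minimizing sequence $\xi_n$ with states $(y_n,\psi_n)$. The set $\Xad$ is bounded, closed and convex in $L^2(\Sigma)$, and \eqref{eq:apriori} holds. Along a subsequence, therefore, $\xi_n\rightharpoonup\xi\in\Xad$ in $L^2(\Sigma)$ and $y_n\rightharpoonup y$ in $\CY$, with $0\le c^\pm\le C_R$. By \eqref{eq:Psi2}, $\psi_n\rightharpoonup\psi=\Psi(c,\xi)$ in $L^2(H^1)$. By the Aubin--Lions lemma, $\bv_n\to\bv$ in $L^2(H^1)$ and $c_n\to c$ in $L^2(L^3)$. Write
\[
B(c_n;\bv_n,\psi_n)=B(c_n-c;\bv_n,\psi_n)+B(c;\bv_n,\psi_n).
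\]
The first term tends to zero in $L^2(F)$, by \eqref{eq:apriori} and the first bound in \eqref{eq:B}. The second converges weakly to $B(c;\bv,\psi)$, by the second bound in \eqref{eq:B}. All other terms of \eqref{eq:weak}, including $y(0)$, are linear and bounded, so $(y,\psi)=\Sol(\xi)$.

The integrals over $Q$ in \eqref{eq:cost} converge, and the integral over $\Sigma$ is weakly lower semicontinuous. Hence $\Jr(\xi)\le\lim_n\Jr(\xi_n)$, and $\xi$ is optimal.
\end{proof}

\section{Differentiability of the control-to-state operator}\label{sec:diff}

The \emph{linearized system} at $\xi$ in the direction $h$ is \eqref{eq:lin} with coefficients $\Sol(\xi)$ and with $f=0$, $z_0=0$. By Lemma~\ref{lem:lin}, it is well posed for every $h\in L^2(\Sigma)$.

\begin{propo}\label{prop:diff}
The operator $\Sol\colon L^\infty(\Sigma)\to\CY\times L^\infty(W^{1,6})$ is of class $C^\infty$ in the Fr\'echet sense, and $D\Sol(\xi)[h]$ is the solution $(z,\Upsilon)$ of the linearized system.
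\end{propo}

\begin{proof}
By \eqref{eq:iso} and the implicit function theorem, the equation $G(y,\xi)=(0,y_0)$ has a $C^\infty$ branch of solutions $\xi\mapsto y$ near any given control. By uniqueness, this branch is the first component of $\Sol$. The second component $\Psi(c,\xi)$ is a bounded linear function of $(y,\xi)$. Differentiating the equation gives $DG(y,\xi)[z,h]=0$, which is the linearized system.
\end{proof}

\section{First-order optimality conditions}\label{sec:foc}

Fix $\xi\in\XR$ with state $(\bv,c,\psi)$, and let $P$ be the corresponding operator in \eqref{eq:linP}. Define $j\in L^2(V^*)$ by
\[
\langle j,z\rangle=-\alpha_{\bv}\int_\Omega(\nabla\times\bv)\cdot(\nabla\times\bw)+\sum_\pm\alpha_\pm\int_\Omega(c^\pm-c_Q^\pm)\gamma^\pm.
\]
The functional $\J$ is a continuous quadratic polynomial on $L^\infty(\Sigma)\times\CY$. By Proposition~\ref{prop:diff}, $\Jr$ is smooth and
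\begin{equation}\label{eq:chain}
D\Jr(\xi)[h]=\int_0^T\langle j,z\rangle+\alpha_\xi\int_\Sigma\xi h,\qquad(z,\Upsilon)=D\Sol(\xi)[h].
\end{equation}
To eliminate $z$ we use the adjoint system of \cite{CP}:
\begin{equation}\label{eq:adj}
\begin{aligned}
-\kappa\,\partial_t\bu-\Delta\bu+\nabla\pi-\textstyle\sum_\pm c^\pm\nabla r^\pm&=-\alpha_{\bv}\nabla\times(\nabla\times\bv),\\
\nabla\cdot\bu&=0,\\
-\partial_tr^\pm-\nabla\cdot(\E\nabla r^\pm)-\bv\cdot\nabla r^\pm\pm\nabla\psi\cdot(\bu+\E\nabla r^\pm)\mp s&=\alpha_\pm(c^\pm-c_Q^\pm),\\
-\nabla\cdot\big(\E\nabla s+\textstyle\sum_\pm\pm c^\pm(\bu+\E\nabla r^\pm)\big)&=0
\end{aligned}
\end{equation}
in $Q$. The boundary conditions are $\bu=0$, $\E\nabla r^\pm\cdot\bn=0$ and $\E\nabla s\cdot\bn+\tau s=0$, and the final conditions are $\bu(T)=0$ and $r^\pm(T)=0$.

\begin{definition}[Weak solution of the adjoint system]
A weak solution of \eqref{eq:adj} consists of $\zeta=(\bu,r)\in\CY$ and $s\in L^2(H^1)$ such that $\zeta(T)=0$ and
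\begin{align}
-\langle\partial_t\zeta,z\rangle+\langle Az+B(\gamma;\bv,\psi)+B(c;\bw,0),\zeta\rangle-\int_\Omega(\gamma^+-\gamma^-)s&=\langle j,z\rangle,\label{eq:adj1}\\
e(s,\varphi)+\langle B(c;0,\varphi),\zeta\rangle&=0\label{eq:adj2}
\end{align}
for all $z=(\bw,\gamma)\in V$, all $\varphi\in H^1$ and a.e.\ $t$.
\end{definition}

\begin{propo}
The adjoint system has exactly one weak solution.
\end{propo}

\begin{proof}
Given $\zeta\in L^2(V)$, equation \eqref{eq:adj2} determines a unique $s\in L^2(H^1)$, by the Lax--Milgram lemma and the second bound in \eqref{eq:B}. Choose $\varphi=\Psi(\gamma,h)$ in \eqref{eq:adj2}. The symmetry of $e$ and \eqref{eq:Psi} give
\begin{equation}\label{eq:dual}
\langle B(c;0,\Psi(\gamma,h)),\zeta\rangle=-\int_\Omega(\gamma^+-\gamma^-)s-\int_\Gamma hs.
\end{equation}
Taking $h=0$, we see that \eqref{eq:adj1} with its final condition is equivalent to
\begin{equation}\label{eq:back}
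-\partial_t\zeta+(A+P)^*\zeta=j,\qquad\zeta(T)=0.
\end{equation}
The hypotheses of \ref{L3} are invariant under transposition and under $t\mapsto T-t$. By Lemma~\ref{lem:lin}, problem \eqref{eq:back} therefore has exactly one solution $\zeta\in\CW$. Its component $\bu$ solves a backward Stokes system with zero final value and with force $\sum_\pm c^\pm\nabla r^\pm-\alpha_{\bv}\nabla\times(\nabla\times\bv)\in L^2(Q)$. Hence $\zeta\in\CY$ by \ref{L2}.
\end{proof}

\begin{thm}[First-order optimality conditions]\label{thm:opt}
Let $\xi^*\in\Xad$ be an optimal control, and let $(\bu,r,s)$ be the adjoint state belonging to $\Sol(\xi^*)$. Then
\[
D\Jr(\xi^*)[\xi-\xi^*]=\int_\Sigma(\alpha_\xi\xi^*+s)(\xi-\xi^*)\ge0\qquad\text{for all }\xi\in\Xad.
\]
\end{thm}

\begin{proof}
Put $h=\xi-\xi^*$ and $(z,\Upsilon)=D\Sol(\xi^*)[h]$. Test \eqref{eq:back} with $z$ and integrate by parts in time, using $z(0)=0$ and $\zeta(T)=0$. By \eqref{eq:linP}, and by \eqref{eq:dual} with $\gamma=0$,
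\[
\int_0^T\langle j,z\rangle=\int_0^T\langle\partial_tz+(A+P)z,\zeta\rangle=-\int_0^T\langle B(c;0,\Psi(0,h)),\zeta\rangle=\int_\Sigma hs.
\]
Together with \eqref{eq:chain}, this is the asserted formula for the derivative. The derivative is nonnegative because $\xi^*$ is a minimizer and $\xi^*+\theta h\in\Xad$ for $0\le\theta\le1$.
\end{proof}

\section*{Declaration of generative AI use}
This note, including its proofs, was written by the AI model Claude (Anthropic).

\begin{thebibliography}{GMRV26}

\bibitem[ACGG20]{ACGG}
C.~Amrouche, C.~Conca, A.~Ghosh and T.~Ghosh.
Uniform $W^{1,p}$ estimates for an elliptic operator with Robin boundary condition in a $\mathcal C^1$ domain.
\emph{Calc. Var. Partial Differential Equations} 59 (2020). Theorem numbers refer to arXiv:1805.09519.

\bibitem[BFS14]{BFS}
D.~Bothe, A.~Fischer and J.~Saal.
Global well-posedness and stability of electrokinetic flows.
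\emph{SIAM J. Math. Anal.} 46 (2014), 1263--1316.

\bibitem[CIL21]{CIL}
P.~Constantin, M.~Ignatova and F.-N.~Lee.
Nernst--Planck--Navier--Stokes systems far from equilibrium.
\emph{Arch. Ration. Mech. Anal.} 240 (2021), 1147--1168.

\bibitem[CP26]{CP}
G.~Cavalleri and L.~Plato.
Optimal control for an anisotropic Stokes--Nernst--Planck--Poisson system.
arXiv:2611.16615 (2026).

\bibitem[CSS20]{CSS}
P.~Colli, A.~Signori and J.~Sprekels.
Second-order analysis of an optimal control problem in a phase field tumor growth model with singular potentials and chemotaxis.
arXiv:2009.07574 (2020).

\bibitem[DL92]{DL}
R.~Dautray and J.-L.~Lions.
\emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5. Springer, 1992.

\bibitem[FS17]{FS}
A.~Fischer and J.~Saal.
Global weak solutions in three space dimensions for electrokinetic flow processes.
\emph{J. Evol. Equ.} 17 (2017), 309--333.

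\bibitem[GMRV26]{GMRV}
F.~Guill\'en-Gonz\'alez, E.~Mallea-Zepeda, M.~A.~Rodr\'iguez-Bellido and E.~J.~Villamizar-Roa.
Optimal bilinear control restricted to the three-dimensional chemo-repulsion model with potential production.
arXiv:2603.18900 (2026).

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S.~Trudinger.
\emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[HLP24]{HLP}
D.~H\"omberg, R.~Lasarzik and L.~Plato.
Existence of suitable weak solutions to an anisotropic electrokinetic flow model.
arXiv:2407.19713 (2024).

\bibitem[Lee21]{Lee}
F.-N.~Lee.
Global regularity for Nernst--Planck--Navier--Stokes systems with mixed boundary conditions.
arXiv:2106.01569 (2021); \emph{Nonlinearity} 36 (2023), 255.

\bibitem[LU68]{LU}
O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva.
\emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.

\bibitem[Tem77]{Temam}
R.~Temam.
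\emph{Navier--Stokes Equations: Theory and Numerical Analysis}. North-Holland, 1977.

\end{thebibliography}

\end{document}
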